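\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gf}{\mathfrak f}
\newcommand{\GC}{\mathfrak C}
\newcommand{\GD}{\mathfrak D}
\newcommand{\GS}{\mathfrak S}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{An elementary construction of \\ space-like Zoll Einstein-Weyl spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
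\maketitle

\begin{abstract}
Nakata proved that a small perturbation of the standard totally real sphere in
$\CP^1\times\CP^1$ determines an Einstein-Weyl structure on $S^2\times\R$ all of
whose space-like geodesics are closed. We give a short self-contained proof.
A single contraction in $L^2(S^1)$ produces all the holomorphic disks, and the
metric and the connection are read off from two trigonometric polynomials of
degree one. The perturbation need only be small in $C^1$, and a sphere of class
$C^{k+3}$ gives a structure of class $C^k$.
\end{abstract}

\noindent
{\it Mathematics Subject Classifications} (2020): 53C28, 53C50, 53C25, 32G10.

\section{Introduction}

In the twistor theory of Penrose \cite{Penrose} and Hitchin \cite{Hitchin}, a
geometric structure lives on a space of rational curves. LeBrun and Mason
replaced these curves by holomorphic disks with boundary on a totally real
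submanifold, and so reached structures which are not analytic. Their method
applies to
\begin{itemize}
\item[(1)] Zoll projective structures on surfaces \cite{LM02},
\item[(2)] self-dual structures of split signature in dimension four \cite{LM07},
\item[(3)] Lorentzian Einstein-Weyl structures in dimension three
 \cite{Nakata,LM09}.
\end{itemize}
This article concerns (3), for which two constructions are known.

Nakata \cite{Nakata} deforms each standard disk by the inverse function theorem.
Since the parameter space is not compact, he then needs rescaled estimates at its
ends, a patching argument and a compactification. He obtains the connection from
an involutive distribution on a $\CP^1$-bundle. LeBrun and Mason \cite{LM09}
independently proved more in the smooth category: they allow the graph of any
orientation-reversing diffeomorphism, and they give an inverse construction.
Their disks come from Fredholm deformation theory and Gromov compactness. Their
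connection comes either from \cite[Proposition 8.1]{Nakata}, or from a lift to
$\CP^3$ combined with (2) and the reduction of Jones and Tod \cite{JT}.

We prove Nakata's theorem without these tools. We do not reprove the further
results of \cite{LM09}. The following definitions are needed for the statement.

\begin{Def}
A {\it Weyl structure} is a conformal class $[g]$ together with a torsion-free
connection $\nabla$ such that $\nabla g=-2\gamma\otimes g$ for some 1-form
$\gamma$. It is {\it Einstein-Weyl} if the symmetric part of the Ricci tensor of
$\nabla$ is a function times $g$. In signature $(-++)$, a {\it null plane} is a
tangent 2-plane on which $g$ degenerates, and a {\it null surface} is a totally
geodesic surface whose tangent planes are null. The structure is
{\it space-like Zoll} if all its maximal space-like geodesics are closed.
\end{Def}

Geodesics are regarded as unparametrized curves. Put $Z=\CP^1\times\CP^1$ and
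$\bD=\{|z|\leq1\}$. The {\it standard embedding} $\CP^1\to Z$ is
$\eta\mapsto(\eta,\bar\eta^{-1})$. Its image $Z_\R$ is disjoint from the curve
$$Q=\{(\lambda,-\lambda)\mid\lambda\in\CP^1\},$$
and the same is true of any nearby surface $N$.

\begin{Def}
A {\it holomorphic disk on $(Z,N)$} is a continuous map
$f=(f_1,f_2):(\bD,S^1)\to(Z,N)$ which is holomorphic for $|z|<1$. Its
{\it degree} is the number of points of $f^{-1}(Q)$, counted with multiplicity.
For an embedded disk $\GD$, we write $v\parallel\GD$ if $v$ is a positively
oriented tangent vector of $\del\GD$.
\end{Def}

\begin{Thm}\label{thm:main}
Let $k\geq1$, and let $N\subset Z$ be the image of a $C^{k+3}$ embedding of
$\CP^1$ which is sufficiently $C^1$-close to the standard one. Then the
holomorphic disks of degree one on $(Z,N)$, taken up to reparametrization, are
embedded and form a $C^{k+2}$ family $\{\GD_x\}$ parametrized by
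$M=S^2\times\R$. There is a unique $C^k$ Einstein-Weyl structure of signature
$(-++)$ on $M$ with the following properties.
\begin{enumerate}
\item The maximal connected null surfaces are exactly the sets
 $\GS_p=\{x\mid p\in\del\GD_x\}$, where $p\in N$.
\item The maximal time-like geodesics are exactly the sets
 $\GC_p=\{x\mid p\in\GD_x\}$, where $p\in Z\setminus N$.
\item The maximal null geodesics are exactly the sets
 $\GC_{p,v}=\{x\mid p\in\del\GD_x,\ v\parallel\GD_x\}$, where $p\in N$ and
 $0\neq v\in T_pN$.
\item The maximal space-like geodesics are exactly the sets
 $\GC_{p,q}=\{x\mid p,q\in\del\GD_x\}$, where $p,q\in N$ are distinct.
 Each of them is an embedded circle.
\end{enumerate}
In particular the structure is space-like Zoll.
\end{Thm}

This contains the main theorem of \cite{Nakata}, which assumes closeness in
$C^{2k+5}$. The uniqueness of the family is obtained there among disks close to
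the standard ones. Such disks have degree one, because the degree is invariant
under homotopy in $(Z,Z\setminus Q)$.

The proof rests on one observation. Remove any point from $N$. In suitable affine
coordinates, the rest of $N$ is the graph $\bar w_2=w_1+h(w_1)$ of a function
with small Lipschitz constant on the whole plane. A Lipschitz constant has no
scale, so one contraction argument gives disks of all sizes. The same bound shows
that certain variations of a disk have no zeros, and this gives an explicit
coframe on $M$.

Several ingredients are borrowed. Contraction in $L^2$ with a bound on the
derivative is the classical way to treat Theodorsen's equation in conformal
mapping \cite{Warschawski}. Disks are described by Fourier projections in
\cite{Bishop,LM02}. The normalization by $Q$, the map $\tilde\Gf$ below, and the
parametrization of $\GC_{p,q}$ by directions at $p$ are from \cite{Nakata}.
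Doubling a disk, using its area as a time function, and reading the causal type
of a variation from its zeros are from \cite{LM09}. Finding a connection by
showing that a function of the twistor parameter is a polynomial goes back to
\cite{Hitchin}; see also \cite{Nakata,CK}.

Section \ref{sec:EW} collects some facts about Weyl structures, and Section
\ref{sec:standard} describes the model. The disks are found in Section
\ref{sec:disks}. In Section \ref{sec:double} we construct the metric and
determine the topology of the four kinds of sets in the theorem. The connection
is constructed in Section \ref{sec:construction}.

\section{Einstein-Weyl structures}\label{sec:EW}

Let $g$ be a metric of signature $(-++)$ on a 3-manifold, with Levi-Civita
connection $\nabla^g$. The Weyl connections of $[g]$ are the connections
\begin{equation}\label{eq:weyl}
\nabla_XY=\nabla^g_XY+\gamma(X)Y+\gamma(Y)X-g(X,Y)\gamma^\sharp ,
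\end{equation}
where $\gamma$ is an arbitrary 1-form.

\begin{Lem}\label{lem:unique}
Two Weyl connections of $[g]$ with the same time-like geodesics are equal.
\end{Lem}
\begin{proof}
Let $\gamma$ be the difference of their 1-forms. By (\ref{eq:weyl}),
$\gamma^\sharp$ is a multiple of every time-like vector, so it is zero.
\end{proof}

\begin{Lem}[Cartan \cite{Cartan}]\label{lem:cartan}
If every null plane is tangent to a null surface, then the Weyl structure is
Einstein-Weyl.
\end{Lem}
\begin{proof}
Let $\ell\neq0$ be a null vector, and let $S$ be a null surface tangent to
$\ell^\perp$. The line bundle $TS^\perp$ is parallel along $S$, so
$R(X,\ell)\ell\in\R\ell$ for $X\in\ell^\perp$. Since $\nabla$ preserves $[g]$, we
also have $R(X,\ell)\ell\in\ell^\perp$ for every $X$. Thus
$X\mapsto R(X,\ell)\ell$ maps the tangent space into $\ell^\perp$, maps
$\ell^\perp$ into $\R\ell$, and kills $\ell$. Its trace
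$\operatorname{Ric}(\ell,\ell)$ is therefore zero. A quadratic form vanishing on
the null cone is a multiple of $g$.
\end{proof}

We shall describe null planes by trigonometric polynomials. Write $z=e^{it}$, and
extend $\cos t$, $\sin t$ and $\del_t=iz\del_z$ holomorphically to $z\neq0$.

\begin{Lem}\label{lem:trig}
Let $\varphi$ be continuous on $\bD\setminus\{0\}$, holomorphic in its interior
with at most a simple pole at $0$, and real on $S^1$. Then
$\varphi=c_0+c_1\cos t+c_2\sin t$ with real constants $c_j$.
\end{Lem}
\begin{proof}
The Fourier coefficients of index less than $-1$ vanish. By reality, so do those
of index greater than $1$.
\end{proof}

Given a coframe $e^0,e^1,e^2$ with dual frame $e_0,e_1,e_2$, we put
\begin{equation}\label{eq:frame}
\begin{aligned}
\theta&=e^0+\cos t\,e^1+\sin t\,e^2, &\qquad g&=-(e^0)^2+(e^1)^2+(e^2)^2,\\
\ell&=\theta^\sharp=-e_0+\cos t\,e_1+\sin t\,e_2, & m&=\del_t\ell .
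\end{aligned}
\end{equation}
All tensors are extended complex linearly. For $z\neq0$, the plane
$\ker\theta=\ell^\perp$ is spanned by $\ell$ and $m$, and $g(m,m)=1$. As $z$ runs
over $S^1$, this plane runs once over the real null planes. At $z=0$, the vector
$z\ell$ is holomorphic and non-zero. The vector
\begin{equation}\label{eq:regular}
m+i\ell=-ie_0+iz(e_1-ie_2)
\end{equation}
is holomorphic there too.

For a real vector $X\neq0$, the two zeros in $\CP^1$ of the quadratic
$z\theta(X)$ are symmetric with respect to $S^1$. They are two distinct points of
$S^1$ if $X$ is space-like, and a double point of $S^1$ if $X$ is null. If $X$ is
time-like, one of them lies on each side of $S^1$.

\section{The standard case}\label{sec:standard}

In the coordinates $w_1=\eta_1$ and $w_2=\eta_2^{-1}$ on $Z$, the sphere $Z_\R$
is given by $\bar w_2=w_1$. The {\it standard disks} are
\begin{equation}\label{eq:standard}
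(w_1,w_2)=(a+bz,\ \bar a+\bar b z^{-1}),\qquad a\in\C,\quad b\in\C\setminus\{0\},
\end{equation}
and their images under the rotations of $Z_\R\cong S^2$. Their boundaries are the
oriented round circles. The curve $Q$ is $w_1w_2=-1$, and each disk meets it
once. Rotating $z$, we can take $b>0$. The Einstein-Weyl structure of the model
is then that of the de Sitter metric $b^{-2}(|da|^2-db^2)$.

The next lemma says that a perturbation of $Z_\R$ has nearly the same description
in every such affine chart. It is the only use of the closeness assumption.

\begin{Lem}\label{lem:coordinates}
Let $N$ be as in Theorem \ref{thm:main}. Then $N\cap Q=\emptyset$, and $N$ is the
graph of an orientation-reversing $C^{k+3}$ diffeomorphism $\psi$ of $\CP^1$. For
each $q\in\CP^1$ there are coordinates $w_1,w_2$ on the two factors of $Z$,
obtained from the usual one by rotations, with poles at $q$ and $\psi(q)$, such
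that
\begin{equation}\label{eq:graph}
N\setminus\{(q,\psi(q))\}=\{\bar w_2=w_1+h(w_1)\},\qquad
|dh|\leq\tfrac13\ \text{ on }\C .
\end{equation}
Locally, the coordinates can be chosen to be $C^{k+3}$ in $q$, and then $h$ is
$C^{k+3}$ in $(q,w_1)$.
\end{Lem}
\begin{proof}
The first sentence is clear. Write $\psi=\bar\phi^{\,-1}$, the reciprocal of the
complex conjugate of $\phi$, so that $\phi$ is $C^1$-close to the identity. Let
$R_1$ be a rotation with $R_1(q)=\infty$, depending smoothly on $q$ locally. Let
$R$ be the shortest rotation taking $\phi(q)$ to $q$. Put $w_1=R_1(\eta_1)$ and
$\bar w_2=R_1R(\bar\eta_2^{-1})$. Then $N$ is given by $\bar w_2=\Phi(w_1)$,
where $\Phi=R_1R\phi R_1^{-1}$ fixes $\infty$ and is $C^1$-close to the identity,
uniformly in $q$. Set $h(w)=\Phi(w)-w$.

Clearly $dh$ is small for $|w|\leq1$. For $|w|\geq1$, put $s=1/w$ and
$\chi(s)=1/\Phi(1/s)$. We have $\chi(0)=0$, and $d\chi$ is close to the identity
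for $|s|\leq1$, so $\chi(s)/s$ is close to $1$. Hence
$d\Phi(v)=\chi(s)^{-2}d\chi(s^2v)$ is uniformly close to $v$ for $|v|=1$.
\end{proof}

\section{Perturbation of holomorphic disks}\label{sec:disks}

From now on $N$ is fixed. Given $q\in\CP^1$ and a disk $f$ on $(Z,N)$, we write
$F=w_1\circ f$ and $G=w_2\circ f$. We call $f$ {\it normalized at $q$} if $F$ has
no pole on $\bD$, and the only pole of $G$ is a simple one at $0$. This does not
depend on the choice of coordinates in Lemma \ref{lem:coordinates}.

Let $\|\cdot\|$ be the norm of $L^2(S^1,dt/2\pi)$, and let $\Pi$ be the
orthogonal projection onto the closed span of $z^2,z^3,\dots$. The Sobolev space
$L^2_1=\{u\mid\del_tu\in L^2\}$ is a Banach algebra of continuous functions.

\begin{Lem}\label{lem:contraction}
For each $a\in\C$ and $b\neq0$ there is exactly one disk normalized at $q$ with
$F(0)=a$ and $F'(0)=b$. There is none with $b=0$. This disk satisfies
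\begin{equation}\label{eq:size}
|F(z)-a-bz|\leq|b|/2\qquad(z\in\bD),
\end{equation}
and its boundary values $F,G\in L^2_1$ are $C^{k+2}$ functions of $(q,a,b)$.
\end{Lem}
\begin{proof}
Write $F=a+bz+u$ with $u\in\Pi L^2$. The boundary condition is
$\bar G=F+h(F)$. The function $zG$ extends holomorphically to the disk if and
only if $\Pi\bar G=0$, that is,
\begin{equation}\label{eq:fixed}
u=-\Pi\,h(a+bz+u).
\end{equation}
By (\ref{eq:graph}), the right side is a contraction of $\Pi L^2$ with constant
$1/3$. So there is a unique solution. If $b=0$, it is $u=0$, and $G$ is constant.

Let $b\neq0$. The set $\{u\in\Pi L^2\mid\|\del_tu\|\leq|b|/2\}$ is closed in
$L^2$, and on it
\begin{equation}\label{eq:bound}
\|\del_t\,h(a+bz+u)\|\leq\tfrac13\left(|b|+\tfrac12|b|\right)=\tfrac12|b| .
\end{equation}
The contraction therefore preserves this set, and the solution lies in it. In
particular $F$ and $G$ are continuous on $S^1$. The Cauchy-Schwarz inequality and
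$\sum_{n\geq2}n^{-2}<1$ give (\ref{eq:size}). By (\ref{eq:bound}), the
coefficient of $z$ in $F+h(F)$ differs from $b$ by at most $|b|/2$. Hence $G$
does have a pole at $0$.

For the last assertion we apply the implicit function theorem to
(\ref{eq:fixed}) in $\Pi L^2_1$. Composition with a $C^1$ function is continuous
on $L^2_1$ by the chain rule. By Taylor's formula, composition with a $C^{k+3}$
function is then $C^{k+2}$; here $q$ is treated as an additional constant
argument. The linearized operator is $v\mapsto v+\Pi Bv$, where the real
$2\times2$ matrix $B=dh(F)$ belongs to $L^2_1$ and $|B|\leq1/3$. Since
$\sup|v|\leq\e\|\del_tv\|+C_\e\|v\|$ for every $\e>0$, there is $C>0$ with
$$\|Bv\|\leq\tfrac13\|v\|,\qquad
\|\del_t(Bv)\|\leq\tfrac12\|\del_tv\|+C\|v\| .$$
So $\Pi B$ has norm at most $1/2$ for the equivalent norm
$\|\del_tv\|+6C\|v\|$, and the linearized operator is invertible.
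\end{proof}

\begin{Lem}\label{lem:degree}
Let $f$ be a non-constant disk on $(Z,N)$, and let $q\in\CP^1$. The total number
of poles of $F$ and $G$ in $|z|<1$, with multiplicity, is at most $\deg f$.
Equality holds if $q\notin f_1(S^1)$.
\end{Lem}
\begin{proof}
Neither component of $f$ is constant, since otherwise the other would be constant
on $S^1$, and hence on $\bD$. By (\ref{eq:graph}), $\Real(w_1w_2)$ is bounded
below on $N\setminus\{(q,\psi(q))\}$. So for small $\e>0$ the curve
$Q_\e=\{w_1^{-1}w_2^{-1}=-\e\}$ misses $N$. Both $Q_\e$ and $Q$ have bidegree
$(1,1)$, so $Q_\e-Q$ is the divisor of a rational function. This function has a
logarithm on the sphere $N$. By the argument principle, $f$ meets $Q_\e$ in
$\deg f$ points. As $\e\to0$, the curve $Q_\e$ tends to
$\{w_1=\infty\}\cup\{w_2=\infty\}$, and both claims follow from Hurwitz's
theorem.
\end{proof}

Let $P$ be the manifold of non-zero tangent vectors of $\CP^1$. For $\xi\in P$
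with base point $\lambda$, put $q=\psi^{-1}(-\lambda)$. We have $q\neq\lambda$,
since $N\cap Q=\emptyset$. Let $f_\xi$ be the disk normalized at $q$ with
$a=w_1(\lambda)$ and $b=dw_1(\xi)$. Thus $f_\xi(0)=(\lambda,-\lambda)\in Q$, and
the first component of $f_\xi$ has derivative $\xi$ at $0$. Uniqueness gives
\begin{equation}\label{eq:equivariance}
f_{e^{is}\xi}(z)=f_\xi(e^{is}z).
\end{equation}

\begin{Prop}\label{prop:family}
The disks of degree one are exactly the reparametrizations of the disks $f_\xi$.
The vector $\xi$ is determined up to multiplication by $U(1)$. The map
$(\xi,z)\mapsto f_\xi(z)$ is $C^{k+2}$ on $P\times\bD$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:degree}, $f_\xi$ has degree one. Conversely, let $f$ have
degree one. Reparametrize it so that $f(0)\in Q$; this fixes the parameter up to
rotation. By Lemma \ref{lem:degree}, the image of $\{|z|<1\}$ under $f_1$ misses
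the open set $\psi^{-1}f_2(\{|z|<1\})$, and hence so does $f_1(\bD)$. Take
$q=\psi^{-1}(f_2(0))$. Then $F$ has no pole on $\bD$, so $G$ has none on $S^1$,
and by the same lemma the only pole of $G$ is a simple one at $0$. Thus $f$ is
normalized at $q$, and $f=f_\xi$ for a unique $\xi$.

By (\ref{eq:equivariance}), differentiating in $t$ is the same as differentiating
along the $U(1)$-action on $P$. So Lemma \ref{lem:contraction} shows that
$\del_t^jF$ and $\del_t^jG$, as elements of $C^0(S^1)$, are $C^{k+2-j}$ functions
of $\xi$ for $j\leq k+2$. By the maximum principle, the same holds for
$\del_z^jF$ and $\del_z^j(zG)$ in $C^0(\bD)$. This is the asserted regularity.
\end{proof}

\begin{Lem}\label{lem:zeros}
For $c\in\C\setminus\{0\}$, each component of the variation
$\dot f=\frac{d}{ds}f_{e^{cs}\xi}\big|_{s=0}$ has a simple zero at $z=0$ and no
other zero on $\bD$.
\end{Lem}
\begin{proof}
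The variation fixes $q$ and $a$, and $\dot b=cb\neq0$. So $\dot F/z$ and
$z\dot G$ are holomorphic, and $\dot F\not\equiv0$. Near $z=0$ we use the
coordinate $1/w_2$, whose variation is $-z(z\dot G)/(zG)^2$. It is therefore
enough to show that the holomorphic function $W=\dot F\dot G$ has no zero on
$\bD$.

On $S^1$ we have $\overline{\dot G}=\dot F+dh(\dot F)$, so
$\Real W\geq\frac23|\dot F|^2$ there. Hence $\Real W(0)>0$, and Harnack's
inequality gives
$$\Real W(z)\geq\frac{1-|z|}{1+|z|}\Real W(0).$$
So $W$ has no interior zero. At a zero $z_0\in S^1$, both of the $C^1$ functions
$\dot F$ and $\dot G$ would vanish. Then $W=O(|z-z_0|^2)$, which contradicts the
same inequality.
\end{proof}

\begin{Cor}\label{cor:embedded}
Both components of $f=f_\xi$ are embeddings of $\bD$, and $f^{-1}(N)=S^1$.
\end{Cor}
\begin{proof}
The case $c=i$ of Lemma \ref{lem:zeros} shows that $\del_zf_j\neq0$ on $\bD$.
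Glue two copies of $\bD$ along $S^1$, and map the resulting sphere to $\CP^1$ by
$f_1$ on one copy and by $\psi^{-1}\circ f_2$ on the other. These immersions
agree on $S^1$. One preserves orientation and the other reverses it, so near a
point of $S^1$ they cover opposite sides of the boundary arc. The glued map is
thus a local homeomorphism between 2-spheres, hence a homeomorphism. Both claims
follow from its injectivity.
\end{proof}

\section{The double fibration}\label{sec:double}

Put $M=P/U(1)$. It is identified with $S^2\times\R$ by
$(\lambda,s)=(\lambda,\log|\xi|)$. For $x=[\xi]$ let $\GD_x=f_\xi(\bD)$. Let
$\cX_+$ be the quotient of $P\times\bD$ by $(e^{i\beta}\xi,z)\sim(\xi,e^{i\beta}z)$.
Its boundary $\cX_\R$ is diffeomorphic to $P$. We obtain the double fibration
$$M\overset{\varpi}{\longleftarrow}(\cX_+,\cX_\R)
\overset{\Gf}{\longrightarrow}(Z,N),\qquad \Gf[\xi,z]=f_\xi(z).$$
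The oriented tangent direction of the boundary defines a lift
$\tilde\Gf:\cX_\R\to S(TN)$ to the circle bundle of tangent directions of $N$.
We identify $N$ with $\CP^1$ by the first projection.

A local unit vector field $\xi_0$ on $\CP^1$ gives a local section
$\xi=e^s\xi_0(\lambda)$ of $P$ over an open set $U\subset M$. In this
trivialization $\Gf$ is a map $f(x,z)$ on $U\times\bD$. Define complex 1-forms on
$U$, depending on $z$, by
$$\alpha_j=\frac{d_xf_j}{\del_tf_j}=\frac{d_xf_j}{iz\,\del_zf_j}
\qquad(j=1,2).$$
The forms $z\alpha_j$ are holomorphic in $z$ and $C^{k+1}$ on $U\times\bD$. We
write $\alpha=\alpha_1$ and $T=\del/\del s$.

\begin{Prop}\label{prop:coframe}
The function $(\alpha_1-\alpha_2)(T)$ is holomorphic and nowhere zero on $\bD$,
and
$$\theta=\frac{\alpha_1-\alpha_2}{(\alpha_1-\alpha_2)(T)}
=e^0+\cos t\,e^1+\sin t\,e^2$$
for a real $C^{k+1}$ coframe $e^0,e^1,e^2$ on $U$. On $U\times S^1$ there is a
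function $\rho>0$ such that
\begin{equation}\label{eq:normal}
\Imag\alpha(X)=-\rho\,\theta(X)\qquad\text{for all real }X.
\end{equation}
\end{Prop}
\begin{proof}
For $r\in\R$, the variation in Lemma \ref{lem:zeros} with $c=1-ir$ is
$d_xf(T)-r\,\del_tf$. So $\alpha_j(T)$ is holomorphic on $\bD$ and takes no real
value. As $\alpha_1(T)=-i$ at $z=0$, we get $\Imag\alpha_1(T)<0$ on $\bD$.

Differentiating $f_2=\psi(f_1)$ on $S^1$ gives, for real $X$,
$$\alpha_2(X)=\Real\alpha_1(X)+\kappa\Imag\alpha_1(X),\qquad
\kappa=\frac{d\psi(i\,\del_tf_1)}{d\psi(\del_tf_1)} .$$
Here $\Imag\kappa<0$, because $\psi$ reverses orientation. Thus
$\Imag\alpha_2(T)>0$ on $S^1$, and hence on $\bD$. This proves the first claim.
On $S^1$ we also get $\alpha_1-\alpha_2=(i-\kappa)\Imag\alpha_1$. This is
(\ref{eq:normal}) with $\rho=-\Imag\alpha_1(T)$. In particular $\theta$ is real
on $S^1$, and Lemma \ref{lem:trig} gives the forms $e^j$.

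Suppose that $\theta(X)\equiv0$. The residues of $\alpha_1(X)$ and $\alpha_2(X)$
then agree, so $d_xf(X)$ is tangent to the disk at $z=0$. It is also tangent to
$Q$. A disk of degree one is transverse to $Q$, so this vector is zero, which
means that $d\lambda(X)=0$. Then $X$ is a multiple of $T$. Since $\theta(T)=1$,
we get $X=0$. So the $e^j$ form a coframe.
\end{proof}

Define $g$, $\ell$ and $m$ by (\ref{eq:frame}). A change of $\xi_0$ rotates $z$
and adds the same form to $\alpha_1$ and $\alpha_2$. So it only rotates
$(e^1,e^2)$, and $g$ is a $C^{k+1}$ metric of signature $(-++)$ on all of $M$.

By the definition of $\alpha_j$, a tangent vector $(X,\dot z)$ of $U\times\bD$
lies in $\ker\Gf_*$ if and only if
\begin{equation}\label{eq:kernel}
z\theta(X)=0,\qquad\dot z=-iz\alpha(X).
\end{equation}

\begin{Lem}\label{lem:kernels}
The maps $\Gf:\cX_\R\to N$, $\Gf:\cX_+\setminus\cX_\R\to Z\setminus N$ and
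$\tilde\Gf:\cX_\R\to S(TN)$ are submersions. At $(x,z)$, the map $\varpi_*$ sends
their kernels isomorphically onto the null plane $\ell^\perp$, the time-like line
of real vectors orthogonal to $z\ell$, and the null line $\R\ell$, respectively.
\end{Lem}
\begin{proof}
Let $|z|=1$ and $\theta(X)=0$. Then $\alpha(X)$ is real by (\ref{eq:normal}), so
the solution $\tilde X=X-\alpha(X)\del_t$ of (\ref{eq:kernel}) is tangent to
$\cX_\R$. This gives the first kernel.

For $|z|<1$, the condition $z\theta(X)=0$ consists of two real equations, so it
has a non-zero solution. Every such solution is time-like by Section
\ref{sec:EW}, so the solutions form a line. This gives the second kernel.

In a local coordinate, $\tilde\Gf=(f_1,\arg\del_tf_1)$. Differentiating
$d_xf_1=\alpha\,\del_tf_1$ in $t$ gives
$\tilde X(\del_tf_1)=(\del_t\alpha)(X)\,\del_tf_1$. By (\ref{eq:normal}) and
$\theta(X)=0$,
$$\tilde X(\arg\del_tf_1)=\Imag(\del_t\alpha)(X)=-\rho\,g(m,X).$$
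For $X\in\ell^\perp$ this vanishes exactly when $X\in\R\ell$. This gives the
third kernel. Counting dimensions shows that the three maps are submersions.
\end{proof}

Let $\Omega_x=f_1(x,\bD)\subset\CP^1$, and let $A(x)\in(0,4\pi)$ be its spherical
area. By (\ref{eq:normal}), when $x$ moves with velocity $X$, the curve
$\del\Omega_x$ moves with outward normal velocity
\begin{equation}\label{eq:velocity}
\rho\,\theta(X)\,|\del_tf_1| .
\end{equation}

\begin{Lem}\label{lem:area}
The diameter of $\Omega_x$ tends to $0$ as $s\to-\infty$, and that of its
complement tends to $0$ as $s\to+\infty$, uniformly in $\lambda$. The function
$A:M\to(0,4\pi)$ is proper, and $dA(X)\neq0$ for every non-zero time-like or null
vector $X$.
\end{Lem}
\begin{proof}
By (\ref{eq:size}) and Rouch\'e's theorem,
$$\{|w_1-a|<|b|/2\}\subset\Omega_x\subset\{|w_1-a|\leq3|b|/2\}.$$
The distance from $\lambda$ to $q=\psi^{-1}(-\lambda)$ has a positive lower
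bound, so $a$ is bounded and $|b|$ is comparable to $e^s$. This proves the claims
about diameters, and properness follows. If $X$ is time-like or null, then
$\theta(X)$ does not change sign on $S^1$. Integrating (\ref{eq:velocity}) along
$\del\Omega_x$ gives $dA(X)\neq0$.
\end{proof}

\begin{Prop}\label{prop:topology}
The sets in Theorem \ref{thm:main} are properly embedded submanifolds of $M$, and
$$\GC_p\cong\R,\qquad\GC_{p,v}\cong\R,\qquad\GS_p\cong S^1\times\R,\qquad
\GC_{p,q}\cong S^1 .$$
The tangent vectors of the curves $\GC_p$, $\GC_{p,v}$ and $\GC_{p,q}$ are
time-like, null and space-like respectively, and every non-zero vector is tangent
to one of these curves. The tangent planes of the surfaces $\GS_p$ are exactly
the null planes.
\end{Prop}
\begin{proof}
The sets $\GS_p$, $\GC_p$ and $\GC_{p,v}$ are the projections of the fibers of
the three submersions in Lemma \ref{lem:kernels}. The map $\varpi$ is proper, and
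it is injective on each fiber by Corollary \ref{cor:embedded}. So these sets are
properly embedded, with the tangent spaces given in that lemma. At a point of
$\GC_{p,q}=\GS_p\cap\GS_q$, the two surfaces have distinct null tangent planes,
so they meet transversally in a space-like curve. A real vector $X\neq0$ is
tangent to the curve determined by the zeros of $z\theta(X)$ in $\bD$.

By Lemmas \ref{lem:kernels} and \ref{lem:area}, the maps
\begin{align*}
(\Gf,A\circ\varpi)&:\cX_+\setminus\cX_\R\longrightarrow
 (Z\setminus N)\times(0,4\pi),\\
(\tilde\Gf,A\circ\varpi)&:\cX_\R\longrightarrow S(TN)\times(0,4\pi)
\end{align*}
are proper local diffeomorphisms between connected manifolds, hence coverings.
The first target is simply connected, because $Z\setminus N$ is a $\C$-bundle
over $\CP^1$. In the second map, both spaces are diffeomorphic to
$SO(3)\times\R$, whose fundamental group is finite. So both coverings have one
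sheet. It follows that $A$ maps $\GC_p$ and $\GC_{p,v}$ diffeomorphically onto
$(0,4\pi)$, and that $\GS_p\cong S(T_pN)\times(0,4\pi)$.

It remains to treat $\GC_{p,q}$. It is compact, since the diameter of
$\del\Omega_x$ tends to $0$ at both ends of $M$. Fix $v$, and let $x$ run along
$\GC_{p,v}$ with $A$ increasing. We always have $p\in\del\Omega_x$. So, by Lemma
\ref{lem:area}, $q$ lies outside $\Omega_x$ at first and inside it in the end.
The velocity $X$ is null, so $\theta(X)>0$ on $S^1$ except at the point
corresponding to $p$. By (\ref{eq:velocity}), whenever $\del\Omega_x$ meets $q$,
the point $q$ passes transversally from the outside to the inside. This therefore
happens exactly once. Thus the direction of $\del\GD_x$ at $p$ defines a
continuous bijection $\GC_{p,q}\to S(T_pN)$, which is a homeomorphism by
compactness.
\end{proof}

\section{Construction of Einstein-Weyl spaces}\label{sec:construction}

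We work over $U$. Covariant derivatives of $\ell$ are taken with $z$ held fixed.

\begin{Prop}\label{prop:connection}
There is a $C^k$ Weyl connection $\nabla$ of $[g]$ on $U$ such that
\begin{equation}\label{eq:parallel}
\nabla_X\ell-\alpha(X)\,m\in\C\ell
\qquad\text{for all }z\in\bD\setminus\{0\}\text{ and }X\in\ell^\perp .
\end{equation}
\end{Prop}
\begin{proof}
For any Weyl connection, $\nabla_X\ell$ is orthogonal to $\ell$. So
(\ref{eq:parallel}) means that $g(\nabla_X\ell,m)=\alpha(X)$ on $\ell^\perp$. Put
$$\sigma(X)=\alpha(X)-g(\nabla^g_X\ell,m).$$
By (\ref{eq:weyl}), the condition becomes $\sigma(X)=\gamma(\ell)\,g(X,m)$ on
$\ell^\perp$. Taking $X=\ell$ and $X=m$, we have to arrange that
\begin{equation}\label{eq:two}
\sigma(\ell)=0,\qquad\sigma(m)=\gamma(\ell).
\end{equation}

The first equation expresses that a surface with null tangent planes is ruled by
null geodesics. To check it, let $|z|=1$ and $p=f(x,z)$. On $\GS_p$, define $z(x)$
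by $f(x,z(x))=p$, and put $L(x)=\ell(x,z(x))$. This vector field is both tangent
and normal to $\GS_p$. For any tangent field $Y$,
$$g(\nabla^g_LL,Y)=-g(L,\nabla^g_LY)=-g(L,\nabla^g_YL)=0 .$$
By (\ref{eq:kernel}), $\nabla^g_LL=\nabla^g_\ell\ell-\alpha(\ell)m$. Taking $Y=m$
gives $\sigma(\ell)=0$ on $S^1$. Since $\sigma(\ell)$ is meromorphic in $z$, it
vanishes identically.

For the second equation, note that
$g(\nabla^g_X\ell,m)=g(\nabla^g_X\ell,m+i\ell)$. By (\ref{eq:regular}), the form
$\sigma$ therefore has at most a simple pole at $z=0$. By (\ref{eq:regular})
again, so does the function
$$\sigma(m)=\sigma(m+i\ell).$$
This function is real on $S^1$, by (\ref{eq:normal}) and $\theta(m)=0$. Lemma
\ref{lem:trig} gives $\sigma(m)=c_0+c_1\cos t+c_2\sin t$, where the $c_j$ are
real $C^k$ functions on $U$. The form $\gamma=-c_0e^0+c_1e^1+c_2e^2$ satisfies
(\ref{eq:two}).
\end{proof}

\begin{Prop}\label{prop:geodesics}
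The connections of Proposition \ref{prop:connection} define a global
Einstein-Weyl structure on $M$. It has properties 1--4 of Theorem \ref{thm:main},
and no other Weyl structure does.
\end{Prop}
\begin{proof}
Let $(x,z)$ move along a curve in a fiber of $\Gf$, and let $X=\dot x$. By
(\ref{eq:kernel}), the covariant derivative of $z\ell$ along the curve is
$$\nabla_X(z\ell)-iz\alpha(X)\,\del_z(z\ell)
=z\bigl(\nabla_X\ell-\alpha(X)m\bigr)-i\alpha(X)\,z\ell .$$
By (\ref{eq:parallel}), the left side lies in the line spanned by $z\ell$ for
every $X\in(z\ell)^\perp$, provided that $z\neq0$. By continuity this holds for
$z=0$ too. Hence the complex line spanned by $z\ell$ is parallel along the curve.

For $p\in N$, this shows that $\R\ell$ and $\ell^\perp=T\GS_p$ are parallel along
$\GS_p$. So $\GS_p$ is a null surface, and $\GC_{p,v}$ is a geodesic. The
transverse intersection $\GC_{p,q}$ of two totally geodesic surfaces is a
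geodesic as well. For $p\notin N$, the tangent line of $\GC_p$ consists of the
real vectors orthogonal to $z\ell$. It is therefore parallel, and $\GC_p$ is a
geodesic.

Every time-like vector is tangent to some $\GC_p$. So, by Lemma
\ref{lem:unique}, the local connections agree on overlaps. Every null plane is
tangent to some $\GS_p$. So, by Lemma \ref{lem:cartan}, the structure is
Einstein-Weyl.

By Proposition \ref{prop:topology}, the four kinds of submanifolds are connected
and properly embedded, hence maximal. A maximal geodesic, or a maximal connected
totally geodesic surface, is determined by its tangent space at one point. Since
every line and every null plane occurs as a tangent space, there are no others.
This proves properties 1--4. Finally, property 3 determines the null cones and
hence $[g]$, and property 2 then determines $\nabla$ by Lemma \ref{lem:unique}.
\end{proof}

Proposition \ref{prop:family}, Corollary \ref{cor:embedded} and Proposition
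\ref{prop:geodesics} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bishop}
E.~Bishop: {\it Differentiable manifolds in complex Euclidean space},
Duke Math. J. {\bf 32} (1965), 1--21.

\bibitem{CK}
D.~M.~J.~Calderbank, B.~Kruglikov: {\it Integrability via geometry:
dispersionless differential equations in three and four dimensions},
Comm. Math. Phys. {\bf 382} (2021); arXiv:1612.02753.

\bibitem{Cartan}
\'E.~Cartan: {\it Sur une classe d'espaces de Weyl},
Ann. Sci. \'Ecole Norm. Sup. {\bf 60} (1943), 1--16.

\bibitem{Hitchin}
N.~J.~Hitchin: {\it Complex manifolds and Einstein's equations},
in Twistor Geometry and Non-Linear Systems, Lecture Notes in Math. {\bf 970},
Springer (1982), 73--99.

\bibitem{JT}
P.~E.~Jones, K.~P.~Tod: {\it Minitwistor spaces and Einstein-Weyl spaces},
Class. Quantum Grav. {\bf 2} (1985), 565--577.

\bibitem{LM02}
C.~LeBrun, L.~J.~Mason: {\it Zoll manifolds and complex surfaces},
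J. Differential Geom. {\bf 61} (2002), 453--535.

\bibitem{LM07}
C.~LeBrun, L.~J.~Mason: {\it Nonlinear gravitons, null geodesics, and holomorphic
disks}, Duke Math. J. {\bf 136} (2007), 205--273.

\bibitem{LM09}
C.~LeBrun, L.~J.~Mason: {\it The Einstein-Weyl equations, scattering maps, and
holomorphic disks}, Math. Res. Lett. {\bf 16} (2009), 291--301; arXiv:0806.3761.

\bibitem{Nakata}
F.~Nakata: {\it A construction of Einstein-Weyl spaces via LeBrun-Mason type
twistor correspondence}, Comm. Math. Phys. {\bf 289} (2009), 663--699;
arXiv:0806.2696.

\bibitem{Penrose}
R.~Penrose: {\it Nonlinear gravitons and curved twistor theory},
Gen. Relativity Gravitation {\bf 7} (1976), 31--52.

\bibitem{Warschawski}
S.~E.~Warschawski: {\it On Theodorsen's method of conformal mapping of nearly
circular regions}, Quart. Appl. Math. {\bf 3} (1945), 12--28.

\end{thebibliography}

\end{document}
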